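\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\rmd}{{\rm d}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\Xlow}{\underline{X}}
\newcommand{\pibar}{\overline{\Pi}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eqdr}{\stackrel{\mathrm{D}}{=}}
\newcommand{\pf}[1]{\bigskip\noindent{\bf Proof of #1.}\ }
\newcommand{\halmos}{\hfill$\square$}

\begin{document}
\title{Almost Sure Upper Limits of the Exit Time\\ for L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\tau_u$ be the time at which a L\'evy process $X$ first exceeds the level $u$. We determine the almost sure value of $\limsup\tau_u/f(u)$, as $u\to\infty$ and as $u\downarrow0$, for every continuous increasing $f$, with no moment, symmetry or regularity assumption on $X$. It is the critical constant for an integral involving only the laws of the pairs $(X_t,X_{2t})$. This extends Hirsch's test for the minimal growth of the maximum to arbitrary L\'evy processes and random walks. Some $f$ gives a finite positive upper limit if and only if $\limsup P(X_t>0)=1$. We solve the same problem for the time of the last maximum before passage, and deduce a Dvoretzky--Erd\H os test for general L\'evy processes and random walks conditioned to stay positive.
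\end{abstract}

\section{Introduction}\label{s1}

A random walk $S$ with finite positive mean passes a high level $u$ at a time which is almost surely (a.s.) asymptotic to a multiple of $u$. When the mean is zero, or does not exist, there are arbitrarily high levels for which the walk waits much longer than is typical. Asking how long these waits can be is the same as asking how slowly $\max_{k\le n}S_k$ can grow. For a centred walk with finite variance the answer is Hirsch's test \cite{Hirsch}, \cite{Csaki}: for a regular increasing $g$, the maximum is below $g(n)$ infinitely often iff $\sum g(n)n^{-3/2}=\infty$.

Two different theories go beyond finite variance. For increasing walks and subordinators, Fristedt and Pruitt \cite{FP} found a law of the iterated logarithm, with a finite positive constant; see also \cite{Zhang}, \cite{Pruitt}. For walks on the line, Klass and Zhang \cite{KZ} gave conditions under which $\liminf\max_{k\le n}S_k/g(n)$ is $0$ or $\infty$, and integral tests to decide which. They estimated the ladder quantities involved in three cases: the walk is symmetric, or the ascending or the descending ladder height has finite mean. Theirs is the closest earlier work known to us.

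For L\'evy processes, Griffin and Maller \cite{GM} determined when the exit time $\tau_u$, and the time of the last maximum before it, are asymptotically linear in $u$. Their a.s.\ results require a finite positive mean for large levels, and bounded variation with positive drift for small levels. Our aim is to give the a.s.\ upper limits of both times in general, relative to an arbitrary increasing function, for large and for small levels. One formula covers the linear case, the iterated logarithm case and the zero--infinity case, as well as processes which move between these types of behaviour as the scale changes.

Let $X=(X_t)_{t\ge0}$, $X_0=0$, be a real L\'evy process with triplet $(\gamma,\sigma^2,\Pi)$. Put
\[
\Xbar_t=\sup_{s\le t}X_s,\qquad \Xlow_t=\inf_{s\le t}X_s,\qquad G_t=\sup\{s\le t:X_s=\Xbar_s\},
\]
and
\[
\tau_u=\inf\{t\ge0:X_t>u\},\quad u>0.
\]
Let $\chi_t=\inf\{s:\Xbar_s=\Xbar_t\}$. The symbol $\ex$ always denotes an exponential variable independent of everything else.

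Write $Z_s=(T_s,H_s)$ for the bivariate subordinator of (weak) ascending ladder times and heights. Then $H_s=X_{T_s}$, and
\begin{equation}\label{Glad}
G_{\tau_u-}=T_{\varsigma_u-},\quad\text{where }\varsigma_u=\inf\{s:H_s>u\}.
\end{equation}
By Frullani's integral, Fristedt's formula for the Laplace exponent of $Z$ is equivalent to
\begin{equation}\label{Fri}
\int_{s>0}P(T_s\in\rmd t,\,H_s\in\rmd x)\frac{\rmd s}{s}=P(X_t\in\rmd x)\frac{\rmd t}{t},\quad t>0,\ x\ge0.
\end{equation}
See \cite[Ch.~VI]{Bert}, \cite{DoneySF} and \cite{AC} for these facts.

Our other tool is the following description of the concave majorant. It is due to Pitman and Uribe Bravo \cite{PUB} when the marginals are continuous, and to Gonz\'alez C\'azares and Mijatovi\'c \cite[Theorems 1 and 11]{GCM} for all L\'evy processes. Part (b) is the Wiener--Hopf factorisation; see \cite[Section 2.2]{GCM}.

\begin{thm}[Stick-Breaking Representation]\label{SB}
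(a) Fix $v>0$. Let $R_0=v$, let $R_n/R_{n-1}$ be independent and uniform on $(0,1)$, and put $\ell_n=R_{n-1}-R_n$. Given these, let $\xi_n$ be independent, with $\xi_n$ distributed as $X_{\ell_n}$. The least concave majorant of $X$ on $[0,v]$ has the law of the function formed by arranging the segments $(\ell_n,\xi_n)$ in order of decreasing slope. In particular,
\[
(\Xbar_v,\ \Xbar_v-X_v)\eqdr\Big(\sum_n\xi_n^+,\ \sum_n\xi_n^-\Big).
\]
(b) Let $\ex$ have mean $v$. Then $(\chi_\ex,\Xbar_\ex)$ is distributed as the sum of the points of a Poisson process on $(0,\infty)^2$ with intensity
\[
\nu_v(\rmd s,\rmd x)=e^{-s/v}s^{-1}P(X_s\in\rmd x)\,\rmd s.
\]
Further, $X_\ex-\Xbar_\ex$ is independent of $\Xbar_\ex$ and is distributed as $\Xlow_\ex$.
\end{thm}

The results on $\tau_u$ and $G_{\tau_u-}$ are stated in Section \ref{s2}. Section \ref{s3} treats processes conditioned to stay positive, and Section \ref{s4} comments on the scope of the results and the origin of the methods. The proofs occupy Sections \ref{s5} and \ref{s6} and the Appendix.

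\section{Upper Limits}\label{s2}

We let $u\to L$, where $L=0$ or $L=\infty$. We write $\int_L$ for $\int_0^1$ or $\int_1^\infty$, respectively, and ``i.o.'' means ``along some sequence tending to $L$''. As in \cite{GM}, {\it we assume throughout that $\limsup_{t\to\infty}X_t=\infty$ a.s.\ when $L=\infty$, and that $0$ is regular for $(0,\infty)$ when $L=0$.} This excludes only trivial cases, in which $\tau_u$ is eventually infinite or does not tend to $0$. By Rogozin's criteria (see \cite[Section 2.2]{GCM}), in both cases the assumption says that
\begin{equation}\label{Rog}
\int_L\rho(t)\frac{\rmd t}{t}=\infty,\quad\text{where }\rho(t)=P(X_t>0).
\end{equation}

By a {\it norming function} we mean any continuous strictly increasing map $f$ of $(0,\infty)$ onto itself. Only its values near $L$ matter. We always write $g$ for the inverse of $f$, so that $cf$ has inverse $g_c(t)=g(t/c)$. Define
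\begin{equation}\label{phidef}
\phi_u(t)=\exp\left(-\int_0^tP(X_s>u)\frac{\rmd s}{s}\right),\quad u,t>0,
\end{equation}
and
\begin{equation}\label{Idef}
I(g)=\int_LP\big(X_t\le g(t),\ X_{2t}>0\big)\,\phi_{g(t)}(t)\,\frac{\rmd t}{t}.
\end{equation}
Roughly, $\phi_u(t)$ is the price of staying below $u$ during the early part of $[0,t]$. The probability in \eqref{Idef} asks that $X$ be still below the level at time $t$, but close enough to recover within a comparable time. The first theorem is our main result.

\begin{thm}[Upper Limit of the Exit Time]\label{main}
Let $L=0$ or $\infty$, and let $f$ be any norming function. Then $\limsup_{u\to L}\tau_u/f(u)$ is a.s.\ at most $1$ if $I(g)<\infty$, and a.s.\ at least $1$ if $I(g)=\infty$. Consequently, with $\inf\emptyset=\infty$,
\begin{equation}\label{mainf}
\limsup_{u\to L}\frac{\tau_u}{f(u)}=\inf\{c>0:I(g_c)<\infty\}\quad{\rm a.s.}
\end{equation}
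\end{thm}

\begin{rem}
(i) Let $c^*$ be the constant in \eqref{mainf}. In terms of the maximum, the theorem says that $P(\Xbar_t\le g(t/c)\text{ i.o.})$ is $1$ for $c<c^*$ and $0$ for $c>c^*$. If $g$ is regularly varying at $L$ with index $\beta>0$, it follows that $\liminf\Xbar_t/g(t)=(c^*)^{-\beta}$ a.s.

(ii) Taking $f(u)=u$, we see that $\tau_u/u\to0$ a.s.\ iff $I(g)<\infty$ for every linear $g$. This is the case $c=\infty$, which is not included in Theorem 2.2 of \cite{GM}.

(iii) Random walks are covered. If $\limsup S_n=\infty$ a.s., take $X_t=S_{N_t}$, with $N$ an independent Poisson process of rate one. The passage time of $S$ over $u$ is $N_{\tau_u}\sim\tau_u$ a.s., so \eqref{mainf} gives its upper limit too.
\end{rem}

For the time of the last maximum before passage the test is simpler. Put
\begin{equation}\label{Jdef}
J(g)=\int_LP\big(0\le X_t<g(t)\big)\frac{\rmd t}{t}.
\end{equation}

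\begin{thm}[Upper Limit of the Last Maximum before Passage]\label{Gthm}
Let $L=0$ or $\infty$, and let $f$ be any norming function. Then
\[
\limsup_{u\to L}\frac{G_{\tau_u-}}{f(u)}=\inf\{c>0:J(g_c)<\infty\}\quad{\rm a.s.}
\]
\end{thm}

The next theorem locates the boundary between the two theories mentioned in the Introduction. On one side of it the test simplifies and the constant $c$ has no effect. On the other side the exit time always has an exact norming.

\begin{thm}[Existence of an Exact Norming]\label{dich}
Let $L=0$ or $\infty$.

\noindent(a) Suppose $\limsup_{t\to L}P(X_t>0)<1$. For a norming function $f$, put
\[
K(g)=\int_LP(X_t>0)\,\phi_{g(t)}(t)\,\frac{\rmd t}{t}.
\]
If $K(g)<\infty$, then $\tau_u/f(u)\to0$ and $\Xbar_t/g(t)\to\infty$ a.s. If $K(g)=\infty$, then $\limsup\tau_u/f(u)=\infty$ and $\liminf\Xbar_t/g(t)=0$ a.s.

\noindent(b) Suppose $\limsup_{t\to L}P(X_t>0)=1$. Then there is a norming function $f$ such that $\limsup_{u\to L}\tau_u/f(u)=1$ a.s.
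\end{thm}

\begin{rem}
The condition separating (a) from (b) has known analytic forms. Let $\pibar^\pm$ be the tails of $\Pi$, and put
\[
A(x)=\gamma+\pibar^+(1)-\pibar^-(1)+\int_1^x\big(\pibar^+(y)-\pibar^-(y)\big)\rmd y,
\qquad U(x)=\sigma^2+\int(y^2\wedge x^2)\,\Pi(\rmd y).
\]
Suppose $L=0$, $\Pi$ is infinite and $X$ has negative jumps. By Theorem 2.1 of Maller \cite{Mal}, case (b) occurs iff
\[
\limsup_{x\downarrow0}\frac{A(x)}{\sqrt{U(x)\pibar^-(x)}}=\infty.
\]
The corresponding large time criterion for random walks is in \cite{KM}.
\end{rem}

\begin{rem}\label{exs}
We illustrate Theorem \ref{dich}(a) with three examples.

(i) If $X$ is strictly stable with index $\alpha$ and $\varrho=P(X_1>0)\in(0,1)$, scaling gives $\phi_u(t)\asymp(1\wedge u^\alpha/t)^\varrho$. For Brownian motion we recover Hirsch's test.

(ii) If $X$ is symmetric and not compound Poisson, then $P(\Xbar_t\le u)\asymp1\wedge u/\sqrt{tU(u)}$ by \cite[Section 2.2]{BGR}. By Lemma \ref{philem} below, $\phi_u(t)$ has the same order. So the test is
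\[
\int_L\bigg(1\wedge\frac{g(t)}{\sqrt{tU(g(t))}}\bigg)\frac{\rmd t}{t}.
\]

(iii) In both of these cases the test amounts to $\int_LP(\Xbar_t\le g(t))\,\rmd t/t$, but that integral gives the wrong answer in general. Take $L=\infty$, and let $X$ be an asymmetric Cauchy process, with L\'evy density $c_\pm x^{-2}$ on $\pm x>0$, where $0<c_+<c_-$. Put $\beta=c_--c_+$ and $\vartheta=c_+/\beta$. Then $X_s\eqdr s(X_1-\beta\log s)$, and $P(X_1>y)=c_+/y+O(y^{-3/2})$ as $y\to\infty$; see \cite[Section 2.5]{Zol}. Hence $\rho(t)\sim\vartheta/\log t$. Uniformly in $u\ge3$, we have $\phi_u(u)\asymp1$ and
\[
P(X_s>u)=\frac{\vartheta}{\log s}+O\big((\log s)^{-3/2}\big),\quad s\ge u.
\]
So $\phi_u(t)\asymp(\log u/\log t)^\vartheta$ for $3\le u\le t$, and for $p>0$ we obtain
\[
\Xbar_t\le t^{1/(\log\log t)^p}\ \text{ i.o., a.s.,}\quad\text{iff}\quad p\le\frac{c_--c_+}{c_+}.
\]
On the other hand, Lemma \ref{fall}(i) shows that $\int^\infty P(\Xbar_t\le g(t))\,\rmd t/t$ diverges for all of these boundaries.
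\end{rem}

\section{Processes Conditioned to Stay Positive}\label{s3}

Brownian motion conditioned to stay positive is the three-dimensional Bessel process, and its lower envelope is given by the test of Dvoretzky and Erd\H os \cite{DE}. Analogues are known for conditioned random walks with finite variance \cite{HKK}, and for L\'evy processes with no positive jumps \cite{Pardo}. For small times the question is how fast a path leaves a local minimum. This is studied for linear boundaries in \cite{Vigon}, and under additional hypotheses for other boundaries in \cite{BGM}. The argument behind Theorem \ref{Gthm} gives a test which needs no condition on the moments or on the signs of the jumps.

In this section {\it we assume both that $\limsup_{t\to\infty}X_t=\infty$ a.s.\ and that $0$ is regular for $(0,\infty)$.} Let $X^\uparrow$ be $X$ conditioned to stay positive, started at $0$; see \cite{CD}. By Doney's version \cite{DoneyT} of Tanaka's construction, it can be realised by reversing the excursions of $X$ below its maximum:
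\begin{equation}\label{Tan}
X^\uparrow_{T_s}=H_s,\qquad X^\uparrow_t=H_s+(\Xbar-X)_{(T_{s-}+T_s-t)-}\quad\text{for }T_{s-}\le t<T_s.
\end{equation}

\begin{thm}[Lower Envelope of the Conditioned Process]\label{cond}
Let $L=0$ or $\infty$, and let $f$ be any norming function.

\noindent(a) We have
\[
\limsup_{t\to L}\frac{t}{f(X^\uparrow_t)}=\inf\{c>0:J(g_c)<\infty\}\quad{\rm a.s.}
\]
(b) If $g(t)/t$ is nonincreasing, then
\[
P\big(X^\uparrow_t<g(t)\ {\rm i.o.}\big)=0\ \text{or}\ 1\quad\text{according as}\quad J(g)<\infty\ \text{or}\ J(g)=\infty.
\]
(c) Let $S$ be any random walk with $\limsup S_n=\infty$ a.s. Then (a) and (b) hold for $S$ conditioned to stay strictly positive, with $L=\infty$ and $J(g)=\sum_{n\ge1}n^{-1}P(0<S_n<g(n))$.
\end{thm}

For Brownian motion, $J(g)$ is comparable to $\int_L(1\wedge g(t)/\sqrt t)\,\rmd t/t$, and (b) is the Dvoretzky--Erd\H os test.

\section{Concluding Remarks}\label{s4}

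Theorem \ref{main} gives the value of the upper limit in every case. When that value is $1$, it does not say whether $\tau_u>f(u)$ i.o. That finer question is of Kolmogorov type, and by Theorem \ref{dich} it arises only when $\limsup P(X_t>0)=1$. Also, like the criteria of Spitzer and Rogozin, our tests are expressed through the distributions of $X$. To put them in terms of the triplet one has to estimate these distributions, as in Remark \ref{exs}.

Several ingredients of the proofs are familiar. Lemma \ref{chord} uses the Paley--Zygmund fourth moment argument. Lemma \ref{var} rests on a weak form of the maximal correlation inequality for partial sums \cite{DKS}. Lemma \ref{philem} is closely related to the estimates for the supremum in \cite{KMR}, and Lemma \ref{series} uses a last visit argument of the kind found in \cite{Kesten}. The main new steps are Lemmas \ref{rise} and \ref{fall}. They control, with constants not depending on the process, the probability that a long stay below a level is ended by a new maximum.

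\section{Proofs for Section \ref{s2}}\label{s5}

In this section $C$ denotes a finite positive constant which may change from line to line. It may depend on the parameters $a$ and $\delta$ introduced below, but never on levels or times. Put
\[
\Theta(t)=\int_1^t\rho(s)\frac{\rmd s}{s},\qquad
m_u(t)=\frac1t\int_0^tP(\Xbar_s\le u)\,\rmd s,\qquad
w_u(t)=\phi_u(t)P(X_t\le u,X_{2t}>0).
\]
Both $\phi_u(t)$ and $w_u(t)$ are nondecreasing in $u$. From \eqref{phidef},
\begin{equation}\label{phit}
1\le\frac{\phi_u(s)}{\phi_u(t)}\le e^{\Theta(t)-\Theta(s)}\le\frac ts,\quad 0<s\le t.
\end{equation}
We begin with three general lemmas, whose proofs are in the Appendix.

\begin{lem}\label{chord}
Let $t>0$, $0<\theta<1$ and $u\ge0$, and let $F$ be an event in $\sigma(X_r:r\ge t)$. Then
\[
P(X_{\theta t}\le u,\,F)\ge\frac{\theta(1-\theta)}{4}P(X_t\le u,\,F)
\quad\text{and}\quad
\rho(\theta t)\ge\frac{\theta(1-\theta)}{4}\rho(t).
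\]
\end{lem}

\begin{lem}\label{var}
Let $Y$ be a L\'evy process in $\mathbb{R}^d$, let $F$ be a Borel set, and let $0<r<s$ and $n\ge0$. If $N$ is either of
\[
\sum_{j=0}^n\one_{\{Y_{2^js}\in F\}},\qquad\int_r^s\one_{\{Y_v\in F\}}\frac{\rmd v}{v},
\]
then $P(N=0)\le6/EN$.
\end{lem}

\begin{lem}\label{philem}
Let $u,t>0$, and let $\ex$ have mean $t$. With absolute constants,
\[
P(\Xbar_t\le u)\le m_u(t)\asymp P(\Xbar_\ex\le u)\asymp\phi_u(t),
\]
and $\phi_{bu}(t)\le Cb\,\phi_u(t)$ for $b\ge1$.
\end{lem}

The proof of Theorem \ref{main} counts occurrences of the events
\[
B_u(s,t)=\{\Xbar_s\le u,\ \Xbar_t>\Xbar_s\},\quad s<t.
\]
When $X$ has a fair chance of being positive on the time scale $t$, their probabilities can be estimated on that same scale.

\begin{lem}\label{rise}
Let $1<a\le11/10$, and suppose $\rho(4t)\ge1/2$. Then for all $u>0$:

(i) $P\big(B_u(t,at)\big)\le Cw_u(s)$ for every $s\in[t/a^3,t/a^2]$;

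(ii) $w_u(t)\le CP\big(B_u(t/a^3,10t)\big)$.
\end{lem}

\pf{Lemma \ref{rise}}
By Lemma \ref{chord},
\begin{equation}\label{rlow}
\rho(r)\ge1/140,\quad t/4\le r\le3t.
\end{equation}

(i) Apply Theorem \ref{SB}(a) on $[0,t]$. Let $k$ be the first index with $R_k\le t-t/a$. Then $R=R_k$ is uniform on $[0,t-t/a]$. Given $R$, the variables $\xi=\sum_{n\le k}\xi_n$ and $\sum_{n>k}\xi_n^+$ are independent, and are distributed as $X_{t-R}$ and $\Xbar_R$.

If $\sum\xi_n^+\le u$, both of these variables are at most $u$. For a new maximum to occur in $(t,at]$, the independent process $X_{t+\cdot}-X_t$ must exceed $\sum\xi_n^-\ge-\xi$ by time $(a-1)t$. Therefore
\begin{equation}\label{r1}
P\big(B_u(t,at)\big)\le m_u(t-t/a)\sup_{t/a\le v\le t}P\big(X_v\le u,\ X_r>0\text{ for some }r\in[v,at]\big).
\end{equation}
The first factor is at most $C\phi_u(s)$, by Lemma \ref{philem} and \eqref{phit}. Let $D=\inf\{r\ge s:X_r>0\}$. As $s/v\in[a^{-3},a^{-1}]$, Lemma \ref{chord} bounds the supremum in \eqref{r1} by $CP(X_s\le u,D\le at)$. On $\{D\le at\}$ we have $X_D\ge0$ and $t/4\le2s-D\le t$. So the strong Markov property and \eqref{rlow} give
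\[
P(X_s\le u,\,D\le at)\le140\,P(X_s\le u,\,X_{2s}>0).
\]
This proves (i).

(ii) Put $v=t/a$, $h=t/a-t/a^2$ and $\eta=1-1/a$. Apply Theorem \ref{SB}(a) on $[0,v]$, and let $X'=X_{v+\cdot}-X_v$, which is independent of the majorant. Condition on $R_1=r$, where $r\le h$, so that $\ell_1=v-r\in[t/a^2,t/a]$. Put $Y^\pm=\sum_{n\ge2}\xi_n^\pm$. The pair $(Y^+,Y^-)$ is independent of $\xi_1$ and is distributed as $(\Xbar_r,\Xbar_r-X_r)$.

Let $\zeta=2t-\ell_1$ if $\xi_1\le0$, and $\zeta=0$ otherwise. Let $X''=X'_{\zeta+\cdot}-X'_\zeta$, which is a copy of $X$ independent of $(\xi_1,X'_\zeta,Y^+,Y^-)$. Consider the two independent events
\[
\{\xi_1\le u,\ X'_\zeta\ge\xi_1^-\}\quad\text{and}\quad\{Y^+\le\eta u,\ \Xbar''_{7t}>Y^-\}.
\]
Suppose both occur. At any time $s\le t/a^3$ the majorant is at most
\[
Y^++\xi_1^+s/\ell_1\le\eta u+u/a=u,
\]
so $\Xbar_{t/a^3}\le u$. Also $X'$ exceeds $\xi_1^-+Y^-=\Xbar_v-X_v$ by time $9t$, so $\Xbar_{10t}>\Xbar_v$. Thus $B_u(t/a^3,10t)$ occurs.

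The first event contains $\{\xi_1\le u,\ \xi_1+X'_{2t-\ell_1}>0\}$. Its probability is therefore at least $P(X_{v-r}\le u,X_{2t}>0)$, which by Lemma \ref{chord} is at least $C^{-1}P(X_t\le u,X_{2t}>0)$. The second event has probability
\[
\psi(r)=P\big(\Xbar_r\le\eta u,\ \Xbar_r-X_r<\Xbar''_{7t}\big),
\]
where $X''$ now denotes an independent copy of $X$. Since $R_1$ is uniform on $[0,v]$, it remains to prove that
\begin{equation}\label{r2}
\frac1v\int_0^h\psi(r)\,\rmd r\ge C^{-1}\phi_u(t).
\end{equation}

Let $\ex$ have mean $h/7$. By lack of memory, $P(\Xbar_\ex\le\eta u,\ex>h)\le e^{-7}P(\Xbar_\ex\le\eta u)$. So Theorem \ref{SB}(b) gives
\begin{equation}\label{r3}
\frac7h\int_0^h\psi(r)\,\rmd r\ge E\big(\psi(\ex);\ex\le h\big)
\ge P(\Xbar_\ex\le\eta u)\Big(P(\Xlow_\ex+\Xbar''_{7t}>0)-e^{-7}\Big).
\end{equation}
Let $\ex_1,\ex_2$ be independent exponential variables of mean $t$. Since $\ex$ is stochastically smaller than $\ex_1$, Theorem \ref{SB}(b) also gives
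\[
P(\Xlow_\ex+\Xbar''_{7t}>0)\ge P(\Xlow_{\ex_1}+\Xbar''_{\ex_2}>0)-e^{-7}=P(X_{\ex_1}>0)-e^{-7}.
\]
By \eqref{rlow}, $P(X_{\ex_1}>0)\ge(e^{-1/4}-e^{-3})/140>1/200$. So the last factor in \eqref{r3} is at least $1/200-2e^{-7}>0$. Finally, $P(\Xbar_\ex\le\eta u)\ge C^{-1}\phi_u(t)$ by Lemma \ref{philem} and \eqref{phit}, and $h/v=\eta$. This proves \eqref{r2}.
\halmos

\bigskip
When $X$ is likely to be negative, the next maximum may be many time scales away. We then measure time by $\Theta$.

\begin{lem}\label{fall}
For each $\delta>0$ there is an $M>2$ with the following property. If $P(X_{4t}\le0)\ge\delta$ and $\Theta(t^*)=\Theta(t)+M$, then for all $u>0$:

(i) $\phi_u(t)\le CP\big(B_u(t,t^*)\big)$;

(ii) $\phi_u(t)\le C\int_t^{t^*}w_u(s)\,\rmd s/s$.
\end{lem}

\pf{Lemma \ref{fall}}
Put $\delta_1=\delta/40$. By Lemma \ref{chord}, $P(X_s\le0)\ge\delta_1$ for $t/2\le s\le2t$.

(i) Apply Theorem \ref{SB}(a) on $[0,t]$, and keep only the event $\{R_1\le t/2,\ \xi_1\le0\}$. With Lemma \ref{philem}, this gives
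\begin{equation}\label{f1}
P(\Xbar_t\le u)\ge\frac1t\int_0^{t/2}P(X_{t-r}\le0)P(\Xbar_r\le u)\,\rmd r\ge c_0\delta_1\phi_u(t),
\end{equation}
where $c_0>0$ is absolute.

Now let $\ex$ have mean $t^*$. If $\Xbar_{t^*}=\Xbar_t\le u$ and $\ex\le t^*$, then $\Xbar_\ex\le u$ and $\chi_\ex\le t$. In Theorem \ref{SB}(b), this requires that there be no Poisson point $(s,x)$ with $x>u$ or $s>t$. Since $e^{-s/t^*}\ge1-s/t^*$, the $\nu_{t^*}$-measure of that region is at least
\[
\int_0^tP(X_s>u)\frac{\rmd s}{s}+\int_t^{t^*}\rho(s)\frac{\rmd s}{s}-1.
\]
Hence
\[
(1-e^{-1})P(\Xbar_{t^*}=\Xbar_t\le u)\le e^{1-M}\phi_u(t).
\]
For $M$ large enough, depending only on $\delta$, this probability is at most half of the right side of \eqref{f1}. Subtraction gives (i).

(ii) Let $n$ be the largest integer with $2^nt\le t^*$, and fix $s\in[t,2t]$. By Lemma \ref{chord}, $\rho(r)\le\frac{64}{3}\rho(2^js)$ for $2^{j+1}s\le r\le2^{j+2}s$. For $0\le j\le n$ these intervals cover $[4t,t^*]$, so
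\[
M-2\le\int_{4t}^{t^*}\rho(r)\frac{\rmd r}{r}\le15\sum_{j=0}^n\rho(2^js).
\]
By Lemma \ref{var}, the probability that $X_{2^js}\le0$ for all $0\le j\le n$ is at most $90/(M-2)$. Take $M$ so large that this is at most $\delta_1/2$. Since $P(X_s\le0)\ge\delta_1$, it follows that
\[
\sum_{j=0}^{n-1}P\big(X_{2^js}\le0<X_{2^{j+1}s}\big)\ge\delta_1/2.
\]
Integrating over $[t,2t]$ with respect to $\rmd s/s$ gives
\[
\int_t^{t^*}P(X_r\le0<X_{2r})\frac{\rmd r}{r}\ge\frac{\delta_1\log2}{2}.
\]
Since $\phi_u(r)\ge e^{-M}\phi_u(t)$ on $[t,t^*]$, by \eqref{phit}, we obtain (ii).
\halmos

\bigskip
Write $\Lambda(f)=\limsup_{u\to L}\tau_u/f(u)$. Given $a>1$, put $t_k=a^k$, $k\in\mathbb{Z}$. Statements about sums over $k$, or about finitely many $k$, refer to the direction in which $t_k\to L$.

\begin{lem}\label{series}
Let $f$ be a norming function, and put $B_k=B_{g(t_k)}(t_k,t_{k+1})$.

(i) If a.s.\ only finitely many $B_k$ occur, then $\Lambda(f)\le a$ a.s.

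(ii) If $\sum_kP(B_k)=\infty$, then $\Lambda(f)\ge1$ a.s.
\end{lem}

\pf{Lemma \ref{series}}
(i) Let $k(j)$ be the largest $k$ with $\Xbar_{t_k}=\Xbar_{t_j}$. When $L=\infty$ we have $\Xbar_t\to\infty$, and when $L=0$ we have $0<\Xbar_t\to0$. So $k(j)$ exists for $t_j$ near $L$, and $t_{k(j)}\to L$. If $\Xbar_{t_j}\le g(t_j)$, then $B_{k(j)}$ occurs. Hence, a.s., $\Xbar_{t_j}>g(t_j)$ for all $t_j$ near $L$. For $g(t_{j-1})<u\le g(t_j)$ we then have $\tau_u\le t_j\le af(u)$.

(ii) Fix $\theta\in(0,1)$, and an integer $m$ with $a^{1-m}\le1-\theta$. It suffices to show that $\Xbar_{\theta t_j}\le g(t_j)$ i.o., a.s. If this fails, there is a half-line $\mathcal K$ of indices, extending in the direction of $L$, such that
\[
p:=P\big(\Xbar_{\theta t_j}>g(t_j)\text{ for all }j\in\mathcal K\big)>0.
\]
For $k\in\mathcal K$, let $D_k=\inf\{t>t_k:X_t>\Xbar_{t_k}\}$. The event $B_k$ is determined by time $D_k$, and on it we have $D_k\le t_{k+1}$ and $X_{D_k}\ge0$. Given $B_k$, the process $X_{D_k+\cdot}-X_{D_k}$ has the property defining $p$ with probability $p$. When it does, $\Xbar_{t_j}>g(t_j)$ for all $j\in\mathcal K$ with $j\ge k+m$, because $D_k+\theta t_j\le t_j$. Thus
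\[
P\big(B_k\text{ occurs, and no }B_j\text{ with }j\in\mathcal K,\ j\ge k+m,\text{ occurs}\big)\ge pP(B_k).
\]
At most $m$ of the events on the left can occur together. So $\sum_{k\in\mathcal K}P(B_k)\le m/p$, which is a contradiction.
\halmos

\pf{Theorem \ref{main}}
Fix $a\in(1,11/10]$. Call $t$ {\it rising} if $\rho(4t)\ge1/2$, and {\it falling} otherwise. Lemma \ref{rise} applies at rising times. Lemma \ref{fall} applies at falling times, with $\delta=1/2$; let $M$ be its constant. Define the blocks
\[
\cI_n=\{t:n\le\Theta(t)<n+1\},\quad n\in\mathbb{Z}.
\]
We use only times and blocks near $L$. By \eqref{Rog}, each such block is an interval bounded away from $0$ and $\infty$. Also, for each such time $t$ there is a $t^*$ with $\Theta(t^*)=\Theta(t)+M$, and $t^*\to L$ as $t\to L$.

\medskip
{\it Suppose $I(g)<\infty$.} Put $B_k=B_{g(t_{k-3})}(t_k,t_{k+1})$. These are the events of Lemma \ref{series} for the norming function $a^3f$. If $t_k$ is rising, Lemma \ref{rise}(i) gives
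\[
P(B_k)\le C\int_{t_{k-3}}^{t_{k-2}}w_{g(s)}(s)\frac{\rmd s}{s}.
\]
So a.s.\ only finitely many of these $B_k$ occur.

Next consider a block $\cI_n$ which contains a falling $t_k$. Let $r_n$ and $s_n$ be the smallest and the largest such points. The union of the corresponding $B_k$ is contained in $\{\Xbar_{r_n}\le g(s_n)\}$. By Lemma \ref{philem}, \eqref{phit} and Lemma \ref{fall}(ii), in turn,
\[
P\big(\Xbar_{r_n}\le g(s_n)\big)\le C\phi_{g(s_n)}(r_n)\le C\phi_{g(s_n)}(s_n)\le C\int_{s_n}^{s_n^*}w_{g(s)}(s)\frac{\rmd s}{s}.
\]
No point lies in more than $M+2$ of the intervals $[s_n,s_n^*]$, so these probabilities are summable. Each block contains finitely many $t_k$. Hence a.s.\ only finitely many $B_k$ occur in all, and Lemma \ref{series}(i) gives $\Lambda(f)\le a^4$ a.s.

\medskip
{\it Suppose $I(g)=\infty$.} Now put $B_k=B_{g(t_{k+4})}(t_k,t_{k+1})$, the events of Lemma \ref{series} for $a^{-4}f$. We claim that
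\begin{equation}\label{incl}
B_u(s,s')\subseteq\bigcup_{k:\,s/a<t_k<s'}B_k\quad\text{whenever }s<s'\text{ and }u\le g(a^3s).
\end{equation}
Indeed, on the left side let $k$ be the largest index with $\Xbar_{t_k}\le\Xbar_s$. Then $s/a<t_k<s'$, $\Xbar_{t_k}\le u\le g(t_{k+4})$, and $\Xbar_{t_{k+1}}>\Xbar_{t_k}$.

For rising $t$, Lemma \ref{rise}(ii) and \eqref{incl} give
\[
w_{g(t)}(t)\le C\sum_{k:\,t/a^4<t_k<10t}P(B_k).
\]
So the rising times contribute at most $C\sum_kP(B_k)$ to $I(g)$.

If $\cI_n$ contains falling times, choose one, $s_n$, at which $\phi_{g(t)}(t)$ is at least half of its supremum over them. We have $\rho(2t)\le2\rho(t)$, since $X_{2t}>0$ requires $X_t>0$ or $X_{2t}-X_t>0$. So, by Lemma \ref{fall}(i) and \eqref{incl}, the falling times in $\cI_n$ contribute at most
\[
2\phi_{g(s_n)}(s_n)\int_{\cI_n}\rho(2t)\frac{\rmd t}{t}\le4\phi_{g(s_n)}(s_n)\le C\sum_{k:\,s_n/a<t_k<s_n^*}P(B_k).
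\]
In the last sum $n-1<\Theta(t_k)<n+M+1$, so each $k$ appears for at most $M+3$ values of $n$. It follows that $\sum_kP(B_k)=\infty$, and Lemma \ref{series}(ii) gives $\Lambda(f)\ge a^{-4}$ a.s.

\medskip
Letting $a\downarrow1$ proves the first assertion of the theorem. Applied to $cf$, it shows that $\Lambda(f)\le c$ a.s.\ when $I(g_c)<\infty$, and $\Lambda(f)\ge c$ a.s.\ otherwise. This gives \eqref{mainf}.
\halmos

\bigskip
Theorems \ref{Gthm} and \ref{cond} both depend on the next lemma. Put
\[
\cR(g)=\{(t,x):t>0,\ 0\le x<g(t)\},
\]
which is a relatively open subset of $[0,\infty)^2$.

\begin{lem}[Visits of the Ladder Process]\label{lad}
(i) If $J(g)=\infty$, then a.s.\ there are continuity points $s$ of $Z$, arbitrarily near $L$, with $Z_s\in\cR(g)$.

(ii) If $J(g)<\infty$ and $c>1$, then a.s.\ $Z_s\notin\cR(g_c)$ for all $s$ near $L$. When $g(t)/t$ is nonincreasing, this holds for $c=1$ as well.
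\end{lem}

\pf{Lemma \ref{lad}}
The process $Z$ can be defective only when $L=0$. In that case we remove the killing. This leaves the path unchanged near $0$, and only introduces a factor $e^{-qs}$ in \eqref{Fri}, where $q$ is the killing rate. Both $\int_0^1P(T_s>1)\,\rmd s/s$ and $\int_1^\infty P(T_s\le1)\,\rmd s/s$ are finite. So \eqref{Fri} shows that
\begin{equation}\label{l1}
J(g)<\infty\quad\text{iff}\quad\int_LP\big(Z_s\in\cR(g)\big)\frac{\rmd s}{s}<\infty.
\end{equation}

(i) Apply Lemma \ref{var} to $Z$, fixing one end of the interval of integration and letting the other tend to $L$. By \eqref{l1}, the set $\{s:Z_s\in\cR(g)\}$ a.s.\ has positive Lebesgue measure in every neighbourhood of $L$. Since $Z$ has countably many jumps, (i) follows.

(ii) Let $\cR'=\cR(g)\cup\{(0,0)\}$. The probability $P(Z_s=(0,0))$ is zero when $L=0$, and decays exponentially when $L=\infty$. So $\int_LP(Z_s\in\cR')\,\rmd s/s<\infty$.

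Fix $b>0$ and $n\ge4$, and write $Z^i=(T^i,H^i)=Z_{ib/n}$. Let $N$ be the last $j\in[n,2n]$ with $Z^j\in\cR(g_c)$, if there is one. Given $N=j$ and $Z^j=(t,x)$, the first $j$ increments of $(Z^i)$ are exchangeable. We claim that, under this conditioning,
\begin{equation}\label{l2}
E\,\#\{i\in[j/4,j]:Z^i\in\cR'\}\ge\varepsilon j,
\end{equation}
where $\varepsilon>0$ depends only on $c$.

Suppose first that $c>1$, and put $\lambda=(1-1/c)/2$. For $(1-\lambda)j\le i\le j$ we have $E(t-T^i)\le\lambda t$. By Markov's inequality, $T^i\ge t/c$ with probability at least $1/2$, and then $H^i\le x<g(t/c)\le g(T^i)$. This gives \eqref{l2} with $\varepsilon=\lambda/2$.

Suppose next that $c=1$ and $g(t)/t$ is nonincreasing. Put $W_i=H^i-xT^i/t$. Since $W_j=0$, exchangeability gives $W_i\eqdr-W_{j-i}$. So on average at least half of the indices $i\in[j/4,3j/4]$ have $W_i\le0$. For such an index, either $Z^i=(0,0)$, or $T^i>0$ and
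\[
H^i\le xT^i/t<g(t)T^i/t\le g(T^i).
\]
This gives \eqref{l2} with $\varepsilon=1/8$.

The set $\cR(g_c)$ is relatively open and $Z$ is right-continuous. So if $Z$ visits $\cR(g_c)$ during $[b,2b)$, then $N$ exists for all large $n$. By \eqref{l2}, the probability of such a visit is at most
\[
\pi(b):=\liminf_{n\to\infty}\frac{1}{\varepsilon n}\sum_{n/4\le i\le2n}P(Z_{ib/n}\in\cR').
\]
By Fatou's lemma,
\[
\int_L\pi(b)\frac{\rmd b}{b}\le\frac2\varepsilon\left(\int_LP(Z_s\in\cR')\frac{\rmd s}{s}+\log4\right)<\infty.
\]
Hence for some $b\in[1,2]$ the sum of $\pi(2^kb)$, taken in the direction of $L$, is finite. The Borel--Cantelli lemma completes the proof.
\halmos

\pf{Theorem \ref{Gthm}}
Suppose $J(g)=\infty$. Take $s$ as in Lemma \ref{lad}(i), and put $u=H_s$. Then $u$ is positive for $s$ near $L$, and $u\to L$ as $s\to L$. Since $\varsigma_u\ge s$, \eqref{Glad} gives
\[
G_{\tau_u-}\ge T_{s-}=T_s>f(u).
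\]
So the upper limit is at least $1$.

Suppose $J(g)<\infty$, and let $c>1$. By Lemma \ref{lad}(ii), $T_s\le cf(H_s)$ for all $s$ near $L$. Now $\varsigma_u\to L$ as $u\to L$, and $H_s\le u$ for $s<\varsigma_u$. Letting $s\uparrow\varsigma_u$ gives $G_{\tau_u-}\le cf(u)$ for $u$ near $L$. So the upper limit is at most $1$.

Applying these two statements to multiples of $f$ proves the theorem.
\halmos

\pf{Theorem \ref{dich}}
(a) For some $\delta>0$, Lemma \ref{fall} applies at every $t$ near $L$. Put
\[
\Sigma(g)=\sum_n\ \sup_{t\in\cI_n}\phi_{g(t)}(t),
\]
the sum being over the blocks near $L$. Clearly $\Sigma(g)<\infty$ implies $K(g)<\infty$. Next, $I(g)\le2K(g)$, because $\rho(2t)\le2\rho(t)$. Finally, $I(g)<\infty$ implies $\Sigma(g)<\infty$, by Lemma \ref{fall}(ii) and the bounded overlap used in the proof of Theorem \ref{main}. So the three quantities are finite or infinite together.

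Suppose they are finite. Lemma \ref{philem} gives $K(bg)<\infty$ for every $b>0$. Also, by \eqref{phit},
\[
\int_{\cI_n}\rho(t/2)\,\phi_{g(t)}(t/2)\frac{\rmd t}{t}\le2(1+\log2)\sup_{t\in\cI_n}\phi_{g(t)}(t).
\]
Summing over $n$ and changing variables gives $K(g_{1/2})<\infty$. By iteration and monotonicity, $K(bg_c)<\infty$ for all $b,c>0$. Since $g$ was arbitrary, the integrals $K(bg_c)$, and hence also the $I(bg_c)$, are either all finite or all infinite.

By Theorem \ref{main}, $\limsup_{t\to L}\tau_{bg(t)}/t$ is a.s.\ $0$ for every $b>0$ in the first case, and a.s.\ $\infty$ for every $b>0$ in the second. Taking $b=1$ gives the assertions about $\tau_u$. In the first case $\Xbar_t>bg(t)$ for all $t$ near $L$, and in the second $\Xbar_t\le bg(t)$ i.o. This gives the assertions about $\Xbar_t$.

(b) For $k\ge5$, choose $s_k$ near $L$ with $P(X_{s_k}\le0)\le k^{-2}$. Let $u_k$ be the least number with $P(X_{4s_k}\le u_k)\ge1/k$. Since $P(X_{4s_k}\le0)\le4k^{-2}<1/k$, we have $u_k>0$.

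We can make these choices recursively so that both $s_k$ and $u_k$ move towards $L$ by a factor of at least $4$ at each step. For $L=0$ this is because $X_t\to0$ in probability. For $L=\infty$ it is because $P(0<X_t\le x)\to0$ for each $x$.

If $X_{8s_k}\le u_k$, then either one of the increments over the two halves of $[0,8s_k]$ is nonpositive, or both are less than $u_k$. So $P(X_{8s_k}\le u_k)\le9k^{-2}$. Choose $u_k'\in(u_k,2u_k)$ with $P(X_{8s_k}\le u_k')\le10k^{-2}$. By the Borel--Cantelli lemma,
\begin{equation}\label{d1}
\tau_{u_k'}\le8s_k\quad\text{for all large $k$, a.s.}
\end{equation}

Define $f(u_k)=2s_k$. Whenever $u_j<u_k$ are adjacent terms of the sequence, define $f(u_j')=s_k$. These values are strictly increasing, because $s_k\ge4s_j$, so they extend to a norming function. On $[u_j',u_k']$ we have $f\ge s_k$, and so \eqref{d1} gives $\Lambda(f)\le8$ a.s.

For $2s_k<t\le3s_k$ we have $g(t)>u_k$. Lemma \ref{chord} gives $P(X_t\le u_k)\ge3/(64k)$ and $P(X_t\le0)\le18k^{-2}$. Hence $J(g)=\infty$. Since $\tau_u\ge G_{\tau_u-}$, Theorem \ref{Gthm} gives $\Lambda(f)\ge1$ a.s. By Theorem \ref{main}, $\Lambda(f)$ is a.s.\ constant, so a multiple of $f$ has the required property.
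\halmos

\section{Proofs for Section \ref{s3}}\label{s6}

\pf{Theorem \ref{cond}}
Let $g$ be the inverse of any norming function. By \eqref{Tan}, if $Z_s\in\cR(g)$ then $X^\uparrow_t<g(t)$ at $t=T_s$. Conversely, suppose $X^\uparrow_t<g(t)$, and choose $s$ with $T_{s-}\le t\le T_s$. Then
\[
H_s\le X^\uparrow_t<g(t)\le g(T_s).
\]
In both directions, $s\to L$ iff $t\to L$. Therefore, a.s.,
\begin{equation}\label{c1}
X^\uparrow_t<g(t)\ \text{i.o.}\quad\text{iff}\quad Z_s\in\cR(g)\ \text{i.o.}
\end{equation}
Part (b) now follows from Lemma \ref{lad}. The same lemma, applied to $g_c$, shows that the upper limit in (a) is at least $c$ when $J(g_c)=\infty$, and at most $c$ when $J(g_c)<\infty$. This proves (a).

For (c), let $(\mathcal T_n,\mathcal H_n)$ be the strict ascending ladder times and heights of $S$. In Tanaka's construction \cite{Tanaka}, the conditioned walk equals $\mathcal H_n$ at time $\mathcal T_n$, and is at least $\mathcal H_n$ at all times in $(\mathcal T_{n-1},\mathcal T_n]$. So \eqref{c1} holds for the conditioned walk, with $Z_s=(\mathcal T_{N_s},\mathcal H_{N_s})$, where $N$ is an independent Poisson process of rate one. We have $\int_0^\infty P(N_s=n)\,\rmd s/s=1/n$ for $n\ge1$. So the Baxter--Spitzer identity gives
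\[
\int_0^\infty P\big(Z_s\in\{k\}\times\rmd x\big)\frac{\rmd s}{s}
=\sum_{n\ge1}\frac1nP(\mathcal T_n=k,\,\mathcal H_n\in\rmd x)=\frac1kP(S_k\in\rmd x)
\]
for $k\ge1$ and $x>0$. This replaces \eqref{Fri}, and yields \eqref{l1} with the series $J(g)$ of part (c). For $L=\infty$, the rest of the proof of Lemma \ref{lad} uses only that $Z$ is a nonzero bivariate subordinator. Hence (a) and (b) follow as before.
\halmos

\bigskip\noindent{\bf APPENDIX}

\pf{Lemma \ref{chord}}
Put $\kappa=\theta(1-\theta)$. We show that, for every Borel set $B$,
\begin{equation}
P(X_{\theta t}\le\theta X_t,\ X_t\in B)\ge\frac\kappa4P(X_t\in B).\tag{A.1}\label{A1}
\end{equation}
The first assertion then follows, since $X_{\theta t}$ and $F$ are independent given $X_t$, and $\theta X_t\le u$ when $X_t\le u$. The second follows from \eqref{A1} applied to $-X$.

Let $\Delta_1,\dots,\Delta_n$ be the increments of $X$ over $n$ equal subintervals of $[0,t]$. Let $\eta_1,\eta_2,\dots$ be independent Bernoulli$(\theta)$ variables, independent of $X$, and put $W=\sum_{i\le n}(\eta_i-\theta)\Delta_i$. Conditionally on $X$,
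\[
EW=0,\qquad EW^2=\kappa\sum\Delta_i^2,\qquad EW^4\le\kappa\Big(\sum\Delta_i^2\Big)^2.
\]
Unless $W$ vanishes identically, the H\"older and Cauchy--Schwarz inequalities give
\[
\kappa EW^2\le\frac{(EW^2)^3}{EW^4}\le(E|W|)^2=4(EW^-)^2\le4P(W<0)\,EW^2.
\]
So in all cases $P(W\le0\mid X)\ge\kappa/4$.

Put $\theta_n=n^{-1}\sum_{i\le n}\eta_i$. By exchangeability, $(\sum\eta_i\Delta_i,X_t)\eqdr(X_{\theta_nt},X_t)$. Hence \eqref{A1} holds with $X_{\theta_nt}$ in place of $X_{\theta t}$. Since $X_{\theta_nt}\to X_{\theta t}$ a.s., and the inequality defining the event is not strict, the reverse Fatou lemma gives \eqref{A1}.
\halmos

\pf{Lemma \ref{var}}
Write $p(v)=P(Y_v\in F)$. Let $0<v\le v'$ and $k=\lfloor v'/v\rfloor$. The $k$ indicators $\one_{\{Y_{iv}-Y_{(i-1)v}\in F\}}$, $1\le i\le k$, are independent. By exchangeability they all have the same covariance with $\one_{\{Y_{v'}\in F\}}$. Applying the Cauchy--Schwarz inequality to their average, we get
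\[
\big|{\rm Cov}\big(\one_{\{Y_v\in F\}},\one_{\{Y_{v'}\in F\}}\big)\big|\le\sqrt{\frac{p(v)p(v')}{k}}\le\frac{p(v)+p(v')}{2\sqrt k}.
\]
For the sum, this gives ${\rm Var}\,N\le(1+2\sum_{j\ge1}2^{-j/2})EN\le6EN$. For the integral, $k\ge v'/(2v)$ gives
\[
{\rm Var}\,N\le EN\int_{\mathbb R}\sqrt2\,e^{-|y|/2}\,\rmd y\le6EN.
\]
Now apply Chebyshev's inequality.
\halmos

\pf{Lemma \ref{philem}}
Put $Q(x)=P(\Xbar_\ex\le x)$. The function $s\mapsto P(\Xbar_s\le u)$ is nonincreasing, and $\ex$ is stochastically larger than a uniform variable on $[0,t]$. Therefore
\[
P(\Xbar_t\le u)\le m_u(t)\quad\text{and}\quad e^{-1}m_u(t)\le Q(u)\le m_u(t).
\]
The strong Markov property at $\tau_x$ gives $1-Q(x+y)\ge(1-Q(x))(1-Q(y))$. So $Q$ is subadditive, and hence
\[
Ee^{-\Xbar_\ex/u}=\int_0^\infty e^{-y}Q(uy)\,\rmd y\le2Ee^{-2\Xbar_\ex/u}.
\]
By Theorem \ref{SB}(b), this says that $\int(e^{-x/u}-e^{-2x/u})\,\rmd\nu_t\le\log2$. Since $e^{-y}-e^{-2y}\ge y/5$ on $[0,1]$, we get $\int_{x\le u}x\,\rmd\nu_t\le4u$.

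It follows that, with probability at least $1/2$, the heights of the Poisson points with $x\le u$ add up to at most $8u$. These points are independent of those with $x>u$, so
\[
\tfrac12e^{-\nu_t(x>u)}\le Q(8u)\le8Q(u)\le8e^{-\nu_t(x>u)}.
\]
The quantity $\nu_t(x>u)$ differs from $-\log\phi_u(t)$ by at most $1$. Hence $Q(u)\asymp\phi_u(t)$. The last assertion of the lemma follows from $Q(bu)\le2bQ(u)$.
\halmos

\end{document}
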